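\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{\Large Bounds on Tsallis' nonextensive parameter for every dark energy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent In entropic gravity, Tsallis' equipartition law replaces Newton's constant by $(5-3q)G/2$. Fits of particular dark energy models leave $|q-1|$ free at the level $10^{-2}$--$10^{-1}$, and the tightest bound we know of, $10^{-13}$, needs an additional noncommutative hypothesis. We derive bounds in which the dark energy model plays no part. We find all equilibrium states of a holographic screen with $N$ bits that have the $q$-Maxwellian one-bit distribution. They exist only for $q\ge1-2/(N-3)$, and a single entropy cannot give the same $q\ne1$ on screens of two sizes. We then bound the value of $q$ realized by the bits in an arbitrary state. For a Hubble screen in equilibrium, the measured $H_0$ gives $|q-1|<1.2\times10^{-60}$ with probability $95\%$. Out of equilibrium, $|q-1|=10^{-2}$ costs a relative entropy above $10^{115}$. The same method lowers the limit on the Kaniadakis parameter from $0.15$ to $1.7\times10^{-30}$.
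\end{abstract}

\maketitle

\section{Introduction}

Cosmic acceleration is usually attributed to a dark energy (DE) component whose nature is unknown. In practice one chooses a form for its equation of state, such as those of Chevallier, Polarski and Linder (CPL) \cite{CPL} or Barboza and Alcaniz (BA) \cite{BA}, or lets the vacuum decay into dark matter, as Wang and Meng \cite{WM} and Dalal {\it et al.} \cite{dalal} do. Any further parameter fitted along with these inherits the uncertainty of the choice. This paper is about one such parameter, which measures the nonextensivity of the degrees of freedom underlying gravity.

The idea that such degrees of freedom exist goes back to black hole thermodynamics \cite{BH} and to Jacobson's derivation of Einstein's equations \cite{Jac}. Padmanabhan \cite{Pad} and Verlinde \cite{Ver} tied gravity to the equipartition of energy among the bits of a holographic screen, and Cai, Cao and Ohta \cite{CCO} obtained the Friedmann equations in this way. Ananias Neto \cite{AN} and Abreu {\it et al.} \cite{abreu} replaced the Boltzmann-Gibbs (BG) equipartition law by its counterpart \cite{PL} in Tsallis' nonextensive (NE) statistics \cite{tsallis}. The result is a gravitational constant $G_{NE}=(5-3q)G/2$, where $q$ is the NE parameter.

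Nunes, Barboza, Abreu and Ananias Neto \cite{source} confronted this proposal with cosmological data in the four models above. They found $q$ compatible with unity, with errors between $0.04$ and $0.13$ ($0.02$ for $\Lambda$CDM), and concluded that a nonextensive screen is plausible. A later fit \cite{nunes} gave $q=0.98^{+0.045}_{-0.046}$ at $2\sigma$, and $\kappa<0.15$ for Kaniadakis' statistics. Cosmological determinations of $G$ \cite{lamine} are also at the percent level. Two smaller figures appear in \cite{abreu}. One is $|q-1|\lesssim10^{-4}$, from equating $G_{NE}-G$ with the laboratory uncertainty of $G$. The other is $|q-1|\lesssim10^{-13}$, from equating $G_{NE}$ with the coupling of a noncommutative theory. A separate line of work deforms the entropy-area law instead of equipartition. There the coupling runs with the area \cite{ong}, and a R\'enyi parameter of order $10^{-124}$ has been fitted \cite{renyi}. Those results concern other field equations and do not bound the $q$ in $G_{NE}$.

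The analyses of $G_{NE}$ take the distribution of one bit and multiply its mean energy by the number $N$ of bits. We ask which states of the whole screen can produce that distribution. Several ingredients are known in statistical mechanics. A finite isolated system has marginals with $q<1$ \cite{finite}, fluctuations of the temperature produce $q>1$ \cite{fluct}, and the index shifts when variables are integrated out \cite{shift}. Lutsko and Boon \cite{LB}, whose work is the closest to ours, showed that the index of the entropy of a classical Hamiltonian system cannot exceed $1+O(1/N)$. It is also classical that a point of a high-dimensional sphere has nearly Maxwellian coordinates \cite{DF}. Our contribution is a set of explicit two-sided bounds on the parameter in $G_{NE}$. They hold for every DE model, and the main one holds for every entropy functional and extends to screens out of equilibrium. They are consequences of the screen model and of published measurements; no new fit is performed.

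The plan is as follows. Section \ref{stat} recalls the NE equipartition law and fixes our hypotheses. Section \ref{frw} shows why the expansion history cannot determine $q$. In section \ref{eq} we classify the equilibrium screens, and in section \ref{micro} we bound the value of $q$ in a single microstate. Numerical limits are given in section \ref{obs}, and the last section contains our conclusions.

\section{Tsallis' statistics on the screen}
\label{stat}

A spherical screen of radius $r$ carries
\begin{equation}
\label{N}
N=\frac{4\pi r^2c^3}{G\hbar}
\end{equation}
bits, and we always take $N>3$. The equipartition law of \cite{PL} treats each bit as a classical quadratic degree of freedom, with energy $k_BTx_i^2/2$, and gives it the $q$-Maxwellian distribution
\begin{equation}
\label{fq}
f_q(x_i)\propto\Big[1-(1-q)\frac{x_i^2}{2}\Big]_+^{1/(1-q)},\quad 0\le q<\frac53\,.
\end{equation}
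Here $[u]_+=\max(u,0)$, and $f_1$ is the Gaussian. We keep this description of the bits throughout.

For $q\neq1$ let
\begin{equation}
m=\frac1{|q-1|}\,,\quad \zeta=\frac{5-3q}{2|q-1|}\,,\quad y=\frac{x_i^2}{2m}\,.
\end{equation}
Euler's beta integral gives
\begin{equation}
\label{mom}
\langle y^s\rangle=\frac{\Gamma(s+\frac12)}{\Gamma(\frac12)}\,B(s)\,,
\end{equation}
where
\begin{equation}
B(s)=\begin{cases}\Gamma(\zeta)/\Gamma(\zeta+s)\,,&q<1\,,\\
\Gamma(\zeta+1-s)/\Gamma(\zeta+1)\,,&q>1\,.\end{cases}
\end{equation}
This holds for ${\rm Re}\,s>-1/2$, with ${\rm Re}\,s<\zeta+1$ in the second case. In both cases $\langle y\rangle=1/(2\zeta)$, so the mean energy of the bits is
\begin{equation}
\label{equi}
E=\frac{Nk_BT}{5-3q}\,.
\end{equation}
Setting $E=Mc^2$ and using Unruh's relation $k_BT=\hbar a_g/(2\pi c)$ \cite{unruh}, one finds the acceleration \cite{AN,abreu}
\begin{equation}
\label{GNE}
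a_g=\frac{G_{NE}M}{r^2}\,,\qquad g\equiv\frac{G_{NE}}{G}=\frac{5-3q}{2}\,.
\end{equation}

The entropy, on the other hand, is a functional of the joint distribution $P$ of $x=(x_1,\dots,x_N)$,
\begin{equation}
S_Q[P]=k_B\,\frac{1-\int P^Q}{Q-1}\,,\qquad Q>0\,.
\end{equation}
We call its index $Q$ because it will turn out to differ from $q$.

Suppose that $P$ maximizes $S_Q$ at fixed mean energy. Averaging $P$ over the orthogonal transformations of $x$ preserves the normalization and the energy. Since $S_Q$ is strictly concave, it also increases the entropy unless $P$ is already invariant. Hence $P$ is isotropic in $x$.

If the energy is averaged with the escort distribution $\Pi=P^Q/\int P^Q$, we apply the argument to $\Pi$. Indeed $\int P^Q=(\int\Pi^{1/Q})^{-Q}$, so $S_Q[P]$ is an increasing function of $S_{1/Q}[\Pi]$. The argument also covers any other strictly concave entropy $\int s(P)$. It is unchanged if the energy contains a potential that depends on other variables, such as coordinates conjugate to the $x_i$, however long its range.

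We will therefore call a screen {\it in equilibrium} whenever the distribution of $x$ is isotropic, with $x\ne0$ almost surely. This includes all the maximizers above and every distribution that depends only on the total energy. In such a state $x=|x|\,\theta$, where $\theta$ is uniform on the unit sphere and independent of $|x|$. As $\theta_1^2$ has the beta distribution with parameters $1/2$ and $(N-1)/2$,
\begin{equation}
\label{theta}
\langle|\theta_1|^{2s}\rangle=\frac{\Gamma(s+\frac12)\,\Gamma(\frac N2)}{\Gamma(\frac12)\,\Gamma(s+\frac N2)}\,.
\end{equation}

\section{FRW cosmologies and the NE parameter}
\label{frw}

Applying (\ref{equi}) to the comoving spheres of a Friedmann-Robertson-Walker (FRW) universe gives \cite{abreu}
\begin{equation}
H^2+\frac{k}{a^2}=\frac{8\pi gG}{3}\rho\,,\qquad\dot\rho+3H(\rho+p)=0\,,
\end{equation}
with $c=1$ in this section. Let $\Omega_i=8\pi G\rho_{i,0}/(3H_0^2)$, $\tilde\Omega_i=g\Omega_i$ and $\Omega_k=-k/H_0^2$. Then
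\begin{equation}
\label{H}
\frac{H^2}{H_0^2}=\frac{\tilde\Omega_{\rm rad}}{a^4}+\frac{\tilde\Omega_b}{a^3}+\frac{\Omega_k}{a^2}+{\cal D}(a)\,,
\end{equation}
where ${\cal D}$ describes the dark sector. For a DE fluid with any equation of state $w(a)$, including BA and CPL,
\begin{equation}
{\cal D}=\frac{\tilde\Omega_{dm}}{a^3}+\tilde\Omega_x\exp\Big[3\int_a^1\frac{1+w(a')}{a'}\,da'\Big]\,.
\end{equation}
For the Wang-Meng law $\rho_{dm}\propto a^{\epsilon-3}$, the conservation equation gives
\begin{equation}
{\cal D}=\tilde\Omega_\Lambda+\tilde\Omega_{dm}\frac{3a^{\epsilon-3}-\epsilon}{3-\epsilon}\,,
\end{equation}
and for Dalal's law $\rho_\Lambda/\rho_{dm}\propto a^\xi$ it gives
\begin{equation}
{\cal D}=\frac{\tilde\Omega_{dm}+\tilde\Omega_\Lambda}{a^3}
\Big(\frac{\tilde\Omega_{dm}+\tilde\Omega_\Lambda a^\xi}{\tilde\Omega_{dm}+\tilde\Omega_\Lambda}\Big)^{3/\xi}.
\end{equation}

In each case $q$ has disappeared into the $\tilde\Omega_i$. The same happens in the linear growth equation, whose source is $4\pi gG\rho_m$. Distances, expansion rates and growth rates are thus exactly constant along the curves $\Omega_i\propto1/g$.

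A fit returns a finite interval for $q$ only if some $\Omega_i$ enters it separately from $\tilde\Omega_i$. In \cite{nunes}, for instance, $\Omega_m$ is fixed at $0.27$, and the interval for $q$ is an interval for $\tilde\Omega_m=0.27g$. Nucleosynthesis and recombination do measure $G_{NE}$, because the radiation density is known. By (\ref{GNE}), however, a torsion balance measures $G_{NE}$ too, and $q$ cancels in the comparison. To constrain $q$ we must look at the screen itself.

\section{Equilibrium screens}
\label{eq}

In this section we read (\ref{fq}) as the distribution of one bit in an ensemble of screens.

\subsection{The state of the screen}

Consider an equilibrium state with marginal $f_q$, $q\neq1$, and let $Y=|x|^2/(2m)$. For the first bit $y=Y\theta_1^2$, with independent factors. Dividing (\ref{mom}) by (\ref{theta}),
\begin{equation}
\label{Y}
\langle Y^s\rangle=\frac{\Gamma(s+\frac N2)}{\Gamma(\frac N2)}\,B(s)\,.
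\end{equation}
For imaginary $s$ this is the characteristic function of $\ln Y$, so there is at most one such state.

The energy of the bits is proportional to $Y$. Let $\sigma$ be its standard deviation divided by its mean. From (\ref{Y}) with $s=1$ and $s=2$,
\begin{equation}
\label{sigma}
1+\sigma^2=\Big(1+\frac2N\Big)\frac{5-3q}{7-5q}
\end{equation}
for $q<7/5$, while $\sigma=\infty$ for $q\ge7/5$. Solving for $q$,
\begin{equation}
\label{qsigma}
q-1=\frac{2(N\sigma^2-2)}{2N-6+5N\sigma^2}\,.
\end{equation}
The right side increases with $\sigma^2$. It is also smaller than $\sigma^2$, because $5N\sigma^4-6\sigma^2+4>0$. Therefore
\begin{equation}
\label{bound1}
-\frac{2}{N-3}\le q-1<\sigma^2\,.
\end{equation}

Conversely, every $q$ that respects the lower bound occurs. For $q>1$, (\ref{Y}) is satisfied by the density proportional to $Y^{N/2-1}(1+Y)^{-N/2-\zeta-1}$. For $q<1$ the lower bound reads $\zeta\ge N/2$. If $\zeta>N/2$, (\ref{Y}) is satisfied by the density proportional to $Y^{N/2-1}(1-Y)^{\zeta-N/2-1}$ on $(0,1)$. In both cases, wherever the bracket is positive,
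\begin{equation}
\label{P}
P(x)\propto\Big[1-(1-q)\frac{|x|^2}{2}\Big]^{b_N},
\end{equation}
and $P=0$ elsewhere, with
\begin{equation}
\label{bN}
b_N=\frac1{1-q}-\frac{N-1}2\,.
\end{equation}
If $\zeta=N/2$, then $Y=1$ and the state is microcanonical.

We conclude that {\it an equilibrium screen with marginal $f_q$ exists if and only if $q\ge1-2/(N-3)$, and it is then unique}. If Verlinde's relation $E=Mc^2$ holds in each microstate with a sharp mass $M$, then $\sigma=0$ and nothing is left to fit:
\begin{equation}
\label{sharp}
q=1-\frac2{N-3}\,,\qquad G_{NE}=\frac{N}{N-3}\,G\,.
\end{equation}

\subsection{Screens sharing one entropy}

The fits of \cite{source,nunes} use one value of $q$ for screens of all sizes. Let us see whether a single entropy can produce this.

The Lagrange conditions for a strictly concave entropy $\int s(P)$, with the energy $k_BT|x|^2/2$, give densities of the form
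\begin{equation}
\label{F}
P(x)=C\,F(\alpha+\beta|x|^2)\,.
\end{equation}
Here $F\ge0$ is a nonincreasing function fixed by the entropy. The constants $C>0$, $\beta>0$ and $\alpha$ may depend on the screen in any way.

Suppose that the marginal is $f_q$, so that (\ref{F}) coincides with (\ref{P}). If $q>1$, then
\begin{equation}
b_N=\lim_{u\to\infty}\frac{\ln F(u)}{\ln u}\,.
\end{equation}
If $q<1$, then $u_0=\sup\{u:F(u)>0\}$ is finite and
\begin{equation}
b_N=\lim_{u\to u_0^-}\frac{\ln F(u)}{\ln(u_0-u)}\,.
\end{equation}
These limits depend on $F$ alone, whereas (\ref{bN}) changes with $N$ at fixed $q$. Thus {\it if one entropy gives the same $q$ on two screens of different sizes, then $q=1$ exactly}.

We may instead let $q$ depend on the screen. Tsallis' entropy leads to
\begin{equation}
\label{PQ}
P(x)\propto\Big[1-(1-Q)\frac{T}{T'}\frac{|x|^2}{2}\Big]_+^{1/(1-Q)},
\end{equation}
where $T'$ is the temperature parameter of the joint distribution. This is the escort form; with ordinary averages one replaces $Q$ by $2-Q$. Each integration over one bit raises the exponent by $1/2$ \cite{shift}, so the marginal is (\ref{fq}) with
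\begin{equation}
\label{qQ}
\frac1{1-q}=\frac1{1-Q}+\frac{N-1}2\,,\qquad\frac{T'}{T}=\frac{1-Q}{1-q}\,.
\end{equation}

Assume that $Q$ is universal and that (\ref{PQ}) is normalizable on some larger screen, with $N_0>N$ bits. If $Q<1$, (\ref{qQ}) gives $0<1-q<2/(N-1)$. If $Q>1$, normalizability requires $1/(Q-1)>N_0/2$ (compare \cite{LB}), and (\ref{qQ}) gives $1/(q-1)>(N_0-N+1)/2$. Whatever the value of $Q$,
\begin{equation}
\label{bound2}
-\frac2{N-1}<q-1<\frac2{N_0-N+1}\,.
\end{equation}

\section{Single microstates}
\label{micro}

The upper bounds above need either a small $\sigma$ or a universal entropy. We now drop both conditions. We read (\ref{fq}) as one does in kinetic theory, as the distribution of the $N$ bits actually present on one screen. This is the reading that applies to the one Hubble screen we observe.

\subsection{Geary's ratio}

If the bits of a microstate $x$ follow (\ref{fq}), its two parameters can be read from two moments. The mean square of the bits fixes $T$ through (\ref{equi}). The shape parameter $q$ is fixed by Geary's ratio \cite{geary},
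\begin{equation}
\label{geary}
\hat\gamma(x)\equiv\frac{\sum_i|x_i|}{\sqrt N\,|x|}=\gamma(q)\equiv\frac{\langle|x_i|\rangle_{f_q}}{\langle x_i^2\rangle_{f_q}^{1/2}}\,.
\end{equation}
We call any solution $q$ of (\ref{geary}) a {\it realized} value. This ratio does not depend on the scale of $x$, and hence on how temperature is defined. Unlike the kurtosis, it is finite on the whole range $0\le q<5/3$.

Let $\gamma_0=\gamma(1)=\sqrt{2/\pi}$ and
\begin{equation}
W(u)=\frac{\Gamma(u+1)^2}{u\,\Gamma(u+\frac12)^2}\,.
\end{equation}
Equation (\ref{mom}) with $s=1/2$ and $s=1$ gives
\begin{equation}
\label{gq}
\frac{\gamma(q)^2}{\gamma_0^2}=\begin{cases}W(\zeta)\,,&q<1\,,\\1/W(\zeta)\,,&q>1\,.\end{cases}
\end{equation}
Watson's inequality \cite{watson} states that, for all $u>0$,
\begin{equation}
\label{watson}
1+\frac1{4u}<W(u)\le1+\frac1{\pi u}\,.
\end{equation}
The function $\gamma(q)$ is continuous, equals $3\sqrt5/8>\gamma_0+0.04$ at $q=0$, and tends to zero as $q\to5/3$. A realized value therefore exists whenever $|\hat\gamma-\gamma_0|\le0.04$.

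Suppose that $|\hat\gamma-\gamma_0|\le\tau$, with $0<\tau\le3\times10^{-3}$. Since $1/(4\zeta)=|g^{-1}-1|/6$, Eqs. (\ref{gq}) and (\ref{watson}) imply
\begin{equation}
\label{chain}
1+\frac{|g^{-1}-1|}{6}<\Big(1-\frac\tau{\gamma_0}\Big)^{-2}<1+2.53\,\tau\,.
\end{equation}
Hence $|g^{-1}-1|<15.2\,\tau<0.046$, so $g<1.05$. Using $q-1=2(1-g)/3$, we obtain
\begin{equation}
\label{conv}
|g-1|<16\,\tau\,,\qquad|q-1|<11\,\tau\,.
\end{equation}
If $q$ is defined by another fitting procedure, which reproduces $\hat\gamma$ only up to some error, that error is simply added to $\tau$.

\subsection{States in equilibrium}

The ratio $\hat\gamma$ depends only on the direction $\theta$, which is uniform in every equilibrium state. By (\ref{theta}) with $s=1/2$, its mean is $\mu_N=\gamma_0\sqrt{W(N/2)}$. Then (\ref{watson}) gives
\begin{equation}
\label{mu}
0<\mu_N-\gamma_0\le\frac{\gamma_0}{\pi N}<\frac1{3N}\,.
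\end{equation}
By the Cauchy-Schwarz inequality, $|\hat\gamma(\theta)-\hat\gamma(\theta')|\le|\theta-\theta'|$.

We now use the concentration of measure on the sphere \cite{ledoux}. If $X$ is a function on the unit sphere of $\mathbb R^N$ with zero mean and Lipschitz constant at most one, then for all real $\lambda$
\begin{equation}
\label{levy}
\langle e^{\lambda X}\rangle_{\rm eq}\le\exp\frac{\lambda^2}{2(N-1)}\,.
\end{equation}
Take $X=\hat\gamma-\mu_N$. Markov's inequality with $\lambda=\pm(N-1)t$ shows that $|X|>t$ has probability at most $2e^{-(N-1)t^2/2}$.

Combining this with (\ref{conv}) and (\ref{mu}) gives our main result. {\it In every equilibrium state, with probability at least $1-\eta$, all realized values obey $|q-1|<11\tau$ and $|G_{NE}/G-1|<16\tau$, where}
\begin{equation}
\label{main}
\tau=\sqrt{\frac{2\ln(2/\eta)}{N-1}}+\frac1{3N}\,,
\end{equation}
{\it provided that} $\tau\le3\times10^{-3}$.

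This applies even to the states (\ref{P}) with $q$ well above one. Their heavy tails come from the variation of the total energy across the ensemble, and a typical member of the ensemble is Maxwellian.

\subsection{States out of equilibrium}

Let $P$ now be any state, and let
\begin{equation}
\Delta=\int P\ln\frac{P}{P_{\rm eq}}
\end{equation}
be its relative entropy with respect to any equilibrium state $P_{\rm eq}$. We use $\Delta$ only as a measure of distance and do not assume that the screen has the BG entropy.

Averaging (\ref{levy}) over a centered Gaussian $\lambda$ of variance $(N-1)/2$ gives
\begin{equation}
\big\langle e^{(N-1)X^2/4}\big\rangle_{\rm eq}\le\sqrt2\,.
\end{equation}
Jensen's inequality, applied to $e^\phi P_{\rm eq}/P$, gives the standard estimate $\langle\phi\rangle_P\le\Delta+\ln\langle e^\phi\rangle_{\rm eq}$ for bounded $\phi$. With $\phi=(N-1)X^2/4$,
\begin{equation}
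\label{X2}
\langle X^2\rangle_P\le\frac{4\Delta+2\ln2}{N-1}\,.
\end{equation}
By Markov's inequality, {\it the main result holds in an arbitrary state if (\ref{main}) is replaced by}
\begin{equation}
\label{noneq}
\tau=\sqrt{\frac{4\Delta+2\ln2}{\eta\,(N-1)}}+\frac1{3N}\,.
\end{equation}

The order $\sqrt{\Delta/N}$ cannot be improved. Take independent bits with distribution $f_q$, for which $\hat\gamma\to\gamma(q)$ as $N\to\infty$, and let $P_{\rm eq}$ be the Gaussian of the same variance. To first order in $q-1$, the logarithm of the ratio of the one-bit densities is $(q-1)(x_i^4-6x_i^2+3)/8$. The polynomial has Gaussian variance $24$, so $\Delta=3N(q-1)^2/16$ to leading order.

\subsection{Kaniadakis' statistics}

In \cite{nunes} the distribution (\ref{fq}) is also replaced by $\exp_\kappa(-x_i^2/2)$, where $\exp_\kappa u=(\sqrt{1+\kappa^2u^2}+\kappa u)^{1/\kappa}$ and $0<\kappa<2/3$. For $0<s<1/\kappa$, the integral $I(s)=\int_0^\infty u^{s-1}\exp_\kappa(-u)\,du$ equals \cite{kan}
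\begin{equation}
I(s)=\frac{(2\kappa)^{-s}\,\Gamma(s)}{1+s\kappa}\,
\frac{\Gamma(\frac1{2\kappa}-\frac s2)}{\Gamma(\frac1{2\kappa}+\frac s2)}\,.
\end{equation}
Geary's ratio is given by $\gamma_\kappa^2=I(1)^2/[I(\frac12)I(\frac32)]$. The last fraction in $I(s)$ is logarithmically convex in $s$, because the trigamma function is decreasing. Therefore
\begin{equation}
\frac{\gamma_0^2}{\gamma_\kappa^2}\ge\frac{(1+\kappa)^2}{(1+\frac\kappa2)(1+\frac{3\kappa}2)}\ge1+\frac{3\kappa^2}{32}\,.
\end{equation}
If $\gamma_\kappa=\hat\gamma$, the left side is below $1+2.53\,\tau$, as in (\ref{chain}). Every realized $\kappa$ thus obeys
\begin{equation}
\label{kappa}
\kappa<\sqrt{27\,\tau}\,,
\end{equation}
with the same $\tau$ and the same probability as before.

\section{Observational Constraints}
\label{obs}

The Hubble sphere is one of the screens used to derive (\ref{H}). The only cosmological input we need is $H_0<75\ {\rm km\,s^{-1}Mpc^{-1}}$, which covers both the Planck value $67.4\pm0.5$ and the distance-ladder value $73.04\pm1.04$ \cite{H0}. With the Planck time $t_P=5.39\times10^{-44}$ s, the present Hubble screen has\footnote{The number is $7.3\times10^{122}$ at the largest $H_0$. If the laboratory constant is read as $G_{NE}$, it acquires a factor $g$. This is harmless: already for $N\ge10^8$, Eq. (\ref{main}) with $\eta=0.05$ gives $|g-1|<0.005$.}
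\begin{equation}
N_0=\frac{4\pi}{(H_0t_P)^2}>7\times10^{122}\,.
\end{equation}

For $\eta=0.05$, Eq. (\ref{main}) gives $\tau<1.03\times10^{-61}$. In equilibrium, with probability at least $95\%$,
\begin{equation}
\label{result}
|q-1|<1.2\times10^{-60}\,,
\end{equation}
together with $|G_{NE}/G-1|<1.7\times10^{-60}$. In Kaniadakis' case, (\ref{kappa}) gives $\kappa<1.7\times10^{-30}$.

The probability level matters little, since $|q-1|\ge10^{-59}$ has probability below $10^{-120}$. If $q$ is a constant, as in \cite{source}, the limit holds at all epochs. In that case one need not even assume equilibrium on cosmological scales to improve on earlier limits. A single equilibrium screen of radius one meter has $N=4.8\times10^{70}$ and gives $|q-1|<1.4\times10^{-34}$.

\begin{table}[t]
\begin{center}
\begin{tabular}{lcc}
\hline\hline
Model& $q$ in Ref.~\cite{source}& Central value requires\\
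\hline
$\Lambda$CDM&$0.99\pm0.02$&$N\le203$\\
$w$CDM&$0.98\pm0.04$&$N\le103$\\
BA&$0.97^{+0.13}_{-0.04}$&$N\le69$\\
CPL&$0.97^{+0.12}_{-0.04}$&$N\le69$\\
Wang-Meng&$1.02^{+0.07}_{-0.08}$&$\sigma>0.14$\\
Dalal&$1.03\pm0.11$&$\sigma>0.18$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Published best fits, and what Eqs. (\ref{sigma}) and (\ref{bound1}) would require of an equilibrium ensemble with those values.}
\label{t1}
\end{table}

\begin{table*}[t]
\begin{center}
\begin{tabular}{lll}
\hline\hline
Hypothesis& Limit& Origin\\
\hline
A chosen DE or vacuum decay model& errors on $q$ of $0.02$ to $0.13$& Ref.~\cite{source}\\
$w$CDM with $\Omega_m=0.27$& $q=0.98^{+0.045}_{-0.046}$, \ $\kappa<0.15$ \ ($2\sigma$)& Ref.~\cite{nunes}\\
$G_{NE}$ equal to a noncommutative coupling& $|q-1|\lesssim10^{-13}$& Ref.~\cite{abreu}\\
\hline
Any equilibrium state, realized $q$& $|q-1|<1.2\times10^{-60}$ \ ($95\%$)& Eq.~(\ref{main})\\
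Any equilibrium state, realized $\kappa$& $\kappa<1.7\times10^{-30}$ \ ($95\%$)& Eq.~(\ref{kappa})\\
Any state with $\Delta\le10^{105}$, realized $q$& $|q-1|<1.2\times10^{-7}$ \ ($95\%$)& Eq.~(\ref{noneq})\\
Equilibrium with a sharp mass, ensemble $q$& $0<1-q<3\times10^{-123}$& Eq.~(\ref{sharp})\\
Universal $Q$, ensemble $q$, $1.01\le H^2/H_0^2\le100$\quad& $|q-1|<3\times10^{-121}$& Eq.~(\ref{bound2})\\
One entropy and one ensemble $q$ on two screen sizes\quad& $q=1$& Sec.~\ref{eq}\,B\\
\hline\hline
\end{tabular}
\end{center}
\caption{Earlier limits (top) and those derived here (bottom). None of the latter depends on the DE model.}
\label{t2}
\end{table*}

Table \ref{t1} applies the ensemble results to the best fits of \cite{source}. The values below one are possible only on screens with at most about two hundred bits. The values above one require the enclosed mass to fluctuate by more than $14\%$. For a sharp mass, (\ref{sharp}) gives $1-q=2.2\times10^{-123}$ with the Planck value of $H_0$. For a universal $Q$ we apply (\ref{bound2}) to the earlier Hubble screens, which have $N=N_0H_0^2/H^2$. Throughout $1.01\le H^2/H_0^2\le100$ we find $|q-1|<202/N_0<3\times10^{-121}$.

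Out of equilibrium, suppose that a realized value with $|q-1|\ge10^{-2}$ occurs with probability at least $1/2$. By (\ref{conv}) and (\ref{mu}), $|X|>9\times10^{-4}$ on that event. Then (\ref{X2}) requires
\begin{equation}
\label{cost}
\Delta>10^{-7}N_0>7\times10^{115}\,.
\end{equation}
For comparison, the entropy of the contents of the observable Universe, black holes included, is estimated at $3\times10^{104}k_B$ \cite{EL}. Even for $\Delta=10^{105}$, Eq. (\ref{noneq}) gives $|q-1|<1.2\times10^{-7}$ with probability $95\%$.

Finally, one might change the model and identify the Unruh temperature with $T'$ in (\ref{PQ}) instead of $T$. By (\ref{qQ}), $gT'/T=1+(1-Q)(N+2)/2$. Using (\ref{N}), the acceleration becomes
\begin{equation}
a_g=(2-Q)\frac{GM}{r^2}+A\,,\quad A=2\pi(1-Q)\frac{Mc^3}{\hbar}\,.
\end{equation}
For the Sun, $A=3.19\times10^{90}(1-Q)\ {\rm m\,s^{-2}}$.

Planetary orbits limit a constant acceleration of this kind \cite{SJ}. Consider an orbit with eccentricity $e$ and true anomaly $\varphi$, and let $v$ be its mean motion times its semimajor axis. Gauss' equation for the perihelion is $\dot\varpi=A\sqrt{1-e^2}\cos\varphi/(ve)$. The time average of $\cos\varphi$ is $-e$, so to first order in $A$
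\begin{equation}
\langle\dot\varpi\rangle=-\frac{A\sqrt{1-e^2}}{v}\,.
\end{equation}
For Mars, $v=24.1\ {\rm km\,s^{-1}}$ and $e=0.093$, and the anomalous precession is $-0.00020\pm0.00037$ mas per year \cite{PP}. Allowing twice the quoted error, $|\langle\dot\varpi\rangle|<1.45\times10^{-19}\ {\rm s^{-1}}$ and $|A|<3.6\times10^{-15}\ {\rm m\,s^{-2}}$. In this variant the index of the entropy itself obeys
\begin{equation}
|Q-1|<1.2\times10^{-105}\,.
\end{equation}
The limits for the original model are collected in Table \ref{t2}.

\section{Final Remarks}

The expansion history depends on $q$ only through the products $G_{NE}\rho_i$, so better distance data cannot determine it. The number of bits on the screen does determine it. For a screen in equilibrium, under any entropy and for any DE model, the realized value satisfies $|q-1|<1.2\times10^{-60}$ with probability $95\%$. This is about $58$ orders of magnitude below the cosmological fits and $47$ below the noncommutative estimate. The BA, CPL, Wang-Meng and Dalal models built on such a screen are indistinguishable from their BG versions, and $q$ can be removed from their fits.

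These conclusions concern classical bits with quadratic energy, which is the setting in which $G_{NE}$ was derived. They do not constrain deformations of the entropy-area law, or the use of Tsallis' statistics for ordinary matter. They also do not exclude a screen held far from equilibrium, such as one made of independent $q$-Maxwellian bits. Such a screen does not maximize Tsallis' entropy, and a percent-level effect would need a mechanism that sustains the relative entropy (\ref{cost}).

\end{document}
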